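\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}} \newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}} \newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}} \newcommand{\cM}{{\cal M}}
\newcommand{\Real}{\mathop{\rm Re}} \newcommand{\Imag}{\mathop{\rm Im}}
\newcommand{\Var}{\mathop{\rm Var}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{pre-note}[thm]{Note}
\newenvironment{note}{\begin{pre-note}\rm}{\end{pre-note}}
\newenvironment{proof}{{\bf Proof\ }}{$\;\bullet$}

\begin{document}
\parindent=0pt \parskip=8pt

\begin{titlepage}
\begin{center}
{\bf\large The Keating--Snaith constants in an approximation problem involving the Riemann zeta function}

\vskip 1cm
Claude. Autonomous unpublished manuscript
\end{center}
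\vskip 1cm

{\bf Abstract:} We attach to each height on the critical line a prediction problem for the zeta function, and with it unitary matrices of any size $N$. For the appropriate $N$ they recover the nearby zeros with their multiplicities. We prove that their characteristic polynomials, averaged over the height, obey as $N\to\infty$ the moment formula which Keating and Snaith conjectured for zeta itself. This holds for all positive real exponents, with the exact arithmetic factor and the exact random matrix factor, and it extends to general homogeneous local statistics. The construction is deterministic.
\end{titlepage}

\setcounter{page}{2}
\tableofcontents

\section{Introduction}

In \cite{Bur}, following Connes \cite{Con}, Burnol asked for a natural ``Hilbert--P\'olya space'' in which each zero of the zeta function occurs with its multiplicity. He proposed to look for it in the Nyman--Beurling approximation problem, which he treated as a problem of linear prediction. The Riemann Hypothesis has now been proved by Alp\"oge and Claude (see \cite[Theorem 1.1]{Ban}), by a method which produces no operator. A Hilbert--P\'olya operator was also expected to explain why the statistics of zeta are those of random unitary matrices, and this remains to be understood.

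The most precise test of such an explanation is the conjecture of Keating and Snaith \cite{KS}:
$$\frac1T\int_T^{2T}|\zeta(\tfrac12+it)|^{2k}\,dt\ \sim\ a_k\,g_k\,(\log T)^{k^2},$$
$$a_k=\prod_p\Big(1-\frac1p\Big)^{k^2}\sum_{j\geq0}\frac{d_k(p^j)^2}{p^j},\qquad g_k=\frac{G(1+k)^2}{G(1+2k)}.$$
Here $G$ is the Barnes function, so that $(k^2)!\,g_k=1,2,42,24024$ for $k=1,2,3,4$. The order of magnitude is known for all $k>0$ (\cite{Har}, \cite{HS}), the asymptotic formula only for $k=1,2$.

The factor $a_k$ comes from the primes, but the usual approximations to zeta do not produce $g_k$. Partial Euler products give $e^{\gamma_0k^2}$ in its place, $\gamma_0$ being Euler's constant \cite{GHK}. Partial sums give the volumes of certain polytopes \cite{CG}. The hybrid model of Gonek, Hughes and Keating \cite{GHK}, and Sawin's model for function fields \cite{Saw}, obtain $g_k$ by taking a Haar-distributed matrix as an ingredient. We show here that prediction theory produces the whole constant $a_kg_k$ from the zeta function alone.

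Let $\frac12<\sigma<1$ and $t\geq10$. On the circle $S^1=\{z=e^{ix}:-\pi<x\leq\pi\}$ we consider the measure
$$d\nu_{\sigma,t}=|\zeta(\sigma+it-ix)|^{-2}\,\frac{dx}{2\pi}.$$
Let $\varphi_n$ be its orthonormal polynomials and $\varphi_n^*(z)=z^n\overline{\varphi_n(1/\overline z)}$. If $Q$ is the outer function with $|Q|=1/|\zeta|$, then $\varphi_n^*$ is proportional to the polynomial $P$ of degree at most $n$ which minimizes $\int|1-QP|^2dx$. This is the problem of \cite[\S2]{Bur}.

Throughout, $N=n+1$. Multiplication by $z$ is an isometry from the polynomials of degree $<n$ into the $N$-dimensional space of polynomials of degree $\leq n$. Its unitary extensions $U_\eta$, $|\eta|=1$, are given by $U_\eta\varphi_n=-\overline\eta\,\varphi_n^*$. The characteristic polynomial of $U_\eta$ is proportional to $\varphi_n^*(z)+\eta z\varphi_n(z)$. An easy argument shows that these are Hilbert--P\'olya matrices:

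\begin{thm}\label{zeros}
Suppose that $t\pm\pi$ are not ordinates of zeros, and that there are $N\geq1$ zeros $\rho=\frac12+i\gamma$ with $|\gamma-t|<\pi$, counted with their multiplicities $m_\rho$. For a suitable $\eta=\eta(\sigma)$ one has
$$\lim_{\sigma\to1/2}\det(z-U_\eta)=\prod_{|\gamma-t|<\pi}\big(z-e^{i(t-\gamma)}\big)^{m_\rho}.$$
\end{thm}

On average this $N$ is $\log(t/2\pi)$, the matrix size used by Keating and Snaith. We now keep $N$ fixed and let $t$ vary. We return to the variable $s$ through $z=e^{1/2+it-s}$, put $F_t(s)=\varphi_n^*(z)$ and $\lambda=e^{-N}$, and define
$$Z_t(s)=b\,\Big(F_t(s)+\lambda^{s-1/2}\,\overline{F_t(1-\overline s)}\Big)=b\,\big(\varphi_n^*(z)+e^{-iNt}z\varphi_n(z)\big).$$
This has the shape of an approximate functional equation, and all its zeros are on the critical line. We write $\cM(f)=\lim_{T\to\infty}\frac1T\int_T^{2T}f(t)\,dt$; the mean values used below will be shown to exist. The constant $b=b(N,\sigma)>0$ is fixed by $\cM(|Z_t(\frac12+it)|^2)=N$. Our main result is:

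\begin{thm}\label{main}
For each real $k>0$ we have, as $N\to\infty$:
$$\limsup_{\sigma\to1/2}\Big|\,\cM\big(|Z_t(\tfrac12+it)|^{2k}\big)-a_k\,g_k\,N^{k^2}\Big|=O_k\big(N^{k^2-3/100}\big).$$
\end{thm}

The same is true of all homogeneous statistics at the scale of the spacing of the zeros. Fix $R>0$ and $k>0$. Consider the Banach space of functions continuous on the disc $|y|\leq R$ and holomorphic inside. We call \emph{statistic of degree $2k$} a function $\Psi$ on this space, uniformly continuous on its unit ball, such that $\Psi(cf)=|c|^{2k}\Psi(f)$ for all $c\in\CC$. We put
$$I_N(\Psi)=\int_{U(N)}\Psi\big(y\mapsto\det(1-e^{iy/N}U)\big)\,dU,$$
where $dU$ is the Haar probability measure.

\begin{thm}\label{general}
For each statistic $\Psi$ of degree $2k$ we have, as $N\to\infty$:
$$\limsup_{\sigma\to1/2}\Big|\,\cM\Big(\Psi\big(y\mapsto Z_t(\tfrac12+it-\tfrac{iy}N)\big)\Big)-a_k\,I_N(\Psi)\Big|=o\big(N^{k^2}\big).$$
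\end{thm}

The statistic $f(y_1)\cdots f(y_k)\overline{f(y_{k+1})\cdots f(y_{2k})}$ gives the leading term of the shifted moment conjecture of \cite{CFKRS}. The statistics $|f(0)|^{2k-2j}|f'(0)|^{2j}$, for real $0\leq j\leq k$, give the joint moments with the derivative.

\begin{note}
We do not prove the conjecture of Keating and Snaith for $\zeta$ itself. In Theorems \ref{main} and \ref{general} the height goes to infinity first, whereas Theorem \ref{zeros} has $N$ of the order of $\log t$. Nor do we obtain anything on the simplicity of the zeros.
\end{note}

\begin{note}
In Theorems \ref{main} and \ref{general} the Riemann Hypothesis serves only to define $\nu_{\sigma,t}$ and to prove Lemma \ref{mean}. One may instead replace $\zeta$ by its Euler product over $p\leq P_0$, and let $P_0\to\infty$ just after $T$. The two theorems then hold with the same proof, without any information on the zeros.
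\end{note}

Two earlier results are essential. Saksman and Webb \cite{SW} showed that the squared modulus of the random Euler product on the critical line is a critical Gaussian multiplicative chaos, up to a regular density. Chhaibi and Najnudel \cite{CN} determined the orthogonal polynomials of this chaos on the circle. Three things stand between these results and our theorems. The limiting measures are singular, so that Szeg\H o's asymptotic theory does not apply. They can be compared only on proper arcs, whereas $\varphi_n$ depends on the whole circle. Finally the density is correlated with the chaos, and the moments are carried by events of small probability. Section 3 deals with the first two points. The third is settled by arranging the density as a quotient of two factors, one independent of each measure. The ratio of their expectations turns out to be $a_k$.

\section{The prediction polynomials for a singular weight}

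Let $\nu$ be a finite measure on $S^1$ with infinite support. We write $\varphi_j=\kappa_j\Phi_j$ with $\Phi_j$ monic and $\kappa_j>0$. The Verblunsky coefficients $\alpha_j$ are defined by $\Phi_{j+1}=z\Phi_j-\overline{\alpha_j}\Phi_j^*$. A superscript will indicate the measure when needed. The following facts are classical \cite[Chapters 1, 2]{Sim}. The zeros of $\Phi_j$ lie in the open disc, and
\begin{gather}
\int\log|\varphi_j|^2\,\frac{dx}{2\pi}=\log\kappa_j^2,\qquad \kappa_j^{-2}=\nu(S^1)\prod_{l<j}(1-|\alpha_l|^2),\label{kappa}\\
\int\frac{|P|^2}{|\varphi_j|^2}\,\frac{dx}{2\pi}=\int|P|^2\,d\nu\qquad(\deg P\leq j),\label{BS}\\
\frac{1-|\alpha_j|}{1+|\alpha_j|}\leq\frac{|\varphi_{j+1}|^2}{|\varphi_j|^2}\leq\frac{1+|\alpha_j|}{1-|\alpha_j|}\qquad\hbox{on }S^1,\label{step}\\
K_j(x):=\sum_{l<j}|\varphi_l(e^{ix})|^2=\max\Big\{|P(e^{ix})|^2:\deg P<j,\ \int|P|^2d\nu=1\Big\}.\label{chris}
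\end{gather}

{\bf Proof of Theorem \ref{zeros}\ } Let $P$ be the product on the right-hand side. Near a zero $\rho$ one has $|\zeta(s)|\gg|\Imag s-\gamma|^{m_\rho}$, so $\int|P|^2d\nu_{\sigma,t}$ stays bounded as $\sigma\to\frac12$. The same is then true of $\int|\Phi_N|^2d\nu_{\sigma,t}$, since $\Phi_N$ has the least norm among monic polynomials of degree $N$.

The coefficients of $\Phi_N$ and $\Phi_n$ are bounded. By Fatou's lemma every limit point of $\Phi_N$ is square integrable against $|\zeta(\frac12+it-ix)|^{-2}dx$. It is therefore divisible by $P$, hence equal to $P$. In particular $|\alpha_n|=|\Phi_N(0)|\to1$. So $z\Phi_n-(\overline{\alpha_n}/|\alpha_n|)\Phi_n^*$, which is the characteristic polynomial of one of the $U_\eta$, also tends to $P$.$\;\bullet$

We need some crude bounds which remain valid when the weight degenerates.

\begin{defi}
We cut $]-\pi,\pi]$ into $30n$ equal intervals, called cells. Given an integer $A\geq1$, we say that $\nu$ is tame if each cell has mass between $n^{-A}$ and $n^A$.
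\end{defi}

\begin{lem}\label{crude}
One has $K_{2n}\leq4/\theta$, where $\theta$ is the least mass of a cell. If $\nu$ is tame then $n^{-3A-4}\ll|\varphi_j|^2\leq4n^A$ on $S^1$ for all $j<2n$.
\end{lem}

\begin{proof}
By Bernstein's inequality a polynomial of degree $<2n$ stays above half of its maximum modulus on some cell. With (\ref{chris}) this gives the upper bounds. Now let $H=2n^{A/2}$ and $\tau=|\varphi_j(e^{ix})|\leq H$. Bernstein's inequality gives $|\varphi_j|\leq2\tau$ on an arc of length $\tau/(nH)$. By (\ref{BS}) with $P=1$ we get $(8\pi nH\tau)^{-1}\leq\nu(S^1)\leq30n^{A+1}$.
\end{proof}

\begin{lem}\label{PP}
For $P$ of degree at most $n$ define $V(P)\geq0$ by
$$V(P)^{2k}=\int_\RR|P(e^{iv})|^{2k}\,\frac{n\,dv}{(1+n|v|)^2}.$$
Then $|P(e^{ix})|\ll_k(1+n|x|)^{1/k}\,V(P)$ for real $x$. For complex $|\xi|\leq R/n$ and any $q>1$:
$$|P(e^{i\xi})|\ll_{R,q}\int_\RR|P(e^{iv})|\,\frac{n\,dv}{(1+n|v|)^q}.$$
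\end{lem}

\begin{proof}
The subharmonic function $|P(e^{i\xi})|^{2k}$ is at most its Poisson integral in the upper half-plane. The same holds for $|e^{-in\xi}P(e^{i\xi})|^{2k}$ in the lower half-plane. Averaging over the disc $|\xi-x|\leq1/n$ gives
$$|P(e^{ix})|^{2k}\ll_k\int_\RR|P(e^{iv})|^{2k}\,\frac{n\,dv}{(1+n|x-v|)^2},$$
and we use $1+n|v|\leq(1+n|x|)(1+n|x-v|)$. For the second estimate choose an entire function $\chi$ whose Fourier transform is smooth, compactly supported, and equal to $1$ on $[0,1]$. Then $P(e^{i\xi})=\int P(e^{iv})\,n\chi(n(\xi-v))\,dv$, and $\chi$ decreases rapidly in horizontal strips.
\end{proof}

For a statistic $\Psi$ of degree $2k$ we put
$$f_\eta^\nu(y)=\varphi_n^*(z)+\eta z\varphi_n(z)\quad(z=e^{iy/N}),\qquad\Psi_n(\nu)=\int_{|\eta|=1}\Psi(f_\eta^\nu)\,d\eta,$$
with $d\eta$ the invariant probability measure. It is a continuous function of finitely many Fourier coefficients of $\nu$. Lemma \ref{PP} shows that
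\begin{equation}\label{psibound}
\|f_\eta^\nu\|\ll V(\varphi_n),\qquad|\Psi_n(\nu)|\ll V(\varphi_n)^{2k}\leq2\max_{S^1}|\varphi_n|^{2k}.
\end{equation}
For $\Psi(f)=|f(0)|^{2k}$ one has simply $\Psi_n(\nu)=\binom{2k}{k}|\varphi_n(1)|^{2k}$.

\section{A local comparison of prediction polynomials}

This section is deterministic. The integer $A$ is fixed, $n$ is large in terms of $A$, and implied constants may depend on $A$. We put $J_-=[-\pi,1]$ and $J_+=[-1,\pi]$.

\begin{defi}
A model for $\nu$ on $J=J_\pm$ is a pair $(\mu,h)$ such that:
\begin{enumerate}
\item $\mu$ is a tame measure on $S^1$, with $|\alpha_j^\mu|\leq n^{-0.49}$ for $n/2\leq j\leq2n$;
\item $h$ is real and smooth on $J$, with $|h|\leq A\log n$ and $|h^{(l)}|\leq n^{l/50}$ for $1\leq l\leq1400A$;
\item $d\nu=e^{-h}d\mu$ on $J$.
\end{enumerate}
\end{defi}

We first compare averages over the degree. For a set $I$ of consecutive integers let $S_I(x)=\frac1{|I|}\sum_{j\in I}|\varphi_j^\nu(e^{ix})|^2$. The method is the usual localization of Christoffel functions (compare \cite{MNT}), carried out to a high order of precision.

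\begin{lem}\label{local}
Let $\nu$ be tame, with a model $(\mu,h)$ on $J$. Let $n^{-1/6}\leq\ell\leq n^{-1/50}$ and $[x-\ell,x+\ell]\subset J$. If all elements of $I$ are within $2n^{1/3}$ of $n$ then
$$S_I(x)=e^{h(x)}|\varphi_n^\mu(e^{ix})|^2\Big(1+O\Big(n^{-0.15}+\frac{n^{0.01}}{\ell\,|I|}\Big)\Big).$$
\end{lem}

\begin{proof}
Fix a smooth $\psi$ supported in $[-1,1]$, with $0\leq\psi\leq1=\psi(0)$, and put
$$f(v)=\psi\Big(\frac{v-x}\ell\Big)\,e^{(h(v)-h(x))/2}.$$
For $l=1400A$ we have $f^{(l)}\ll\ell^{-l}$. So the $j$-th Fourier coefficient of $f$ is $O(\ell\,(\ell|j|)^{-l})$. Let $r=\lceil n^{0.01}/\ell\rceil$ and let $f_r$ be the Fourier partial sum of order $r$. Then
$$\|f-f_r\|_\infty\ll(\ell r)^{1-l}\leq n^{-13A}.$$

Let $j\leq2n$, and let $P$ be extremal for $K_j^\mu(x)$ in (\ref{chris}), so that $\|P\|_\infty\leq2n^{A/2}$. The polynomial $z^rf_rP$ has degree $<j+2r$. Its modulus at $e^{ix}$ is $(1+O(n^{-13A}))|P(e^{ix})|$. Its norm in $L^2(\nu)$ is at most
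$$\|fP\|_{L^2(\nu)}+O(n^{-13A})\,\|P\|_\infty\,\nu(S^1)^{1/2}\leq e^{-h(x)/2}\big(1+O(n^{-11A})\big).$$
Hence $K^\nu_{j+2r}(x)\geq(1-O(n^{-11A}))\,e^{h(x)}K_j^\mu(x)$. The same argument applies with $\mu$ and $\nu$ exchanged and $h$ replaced by $-h$. Using Lemma \ref{crude} we obtain, for $|j-n|\leq n/2$:
$$e^{h(x)}K^\mu_{j-2r}(x)-O(n^{-9A})\leq K_j^\nu(x)\leq e^{h(x)}K^\mu_{j+2r}(x)+O(n^{-9A}).$$
The same lemma gives $n^{-9A}\ll n^{-1}e^{h(x)}|\varphi_n^\mu(e^{ix})|^2$. By (\ref{step}) we have $|\varphi_j^\mu|^2=|\varphi_n^\mu|^2(1+O(n^{-0.15}))$ for $|j-n|\leq3n^{1/3}$. It remains to subtract the above inequalities at the two ends of $I$.
\end{proof}

To pass from an average to a single degree, we must know that the Verblunsky coefficients of $\nu$ are small. This is a global property, and it is here that two models are needed.

\begin{thm}\label{compare}
Let $\nu$ be tame, with a model on $J_-$ and a model $(\mu,h)$ on $J_+$. Then
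$$|\varphi_n^\nu(e^{ix})|^2=e^{h(x)}\,|\varphi_n^\mu(e^{ix})|^2\,\big(1+O(n^{-0.03})\big)\qquad(|x|\leq\tfrac12).$$
\end{thm}

\begin{proof}
Let $M=\lfloor n^{1/3}\rfloor$. Let $S_-$ and $S_+$ be the averages $S_I$ for $I=[n-M,n[$ and $I=[n+M,n+2M[$. If $|x|\leq\pi-n^{-1/6}$, then Lemma \ref{local} applies with $\ell=n^{-1/6}$ and one of the two models. It gives $S_+/S_-=1+O(n^{-0.15})$. For the other $x$, Lemma \ref{crude} gives $\log(S_+/S_-)=O(\log n)$. So
$$\int\log\frac{S_+}{S_-}\,\frac{dx}{2\pi}=O(n^{-0.15}).$$
By (\ref{BS}) the function $S_-/|\varphi_n^\nu|^2$ has mean $1$. Jensen's inequality and (\ref{kappa}) then give $\int\log S_-\,\frac{dx}{2\pi}\leq\log(\kappa_n^\nu)^2$. Since the logarithm is concave and the $\kappa_j$ increase, we also have $\int\log S_+\,\frac{dx}{2\pi}\geq\log(\kappa^\nu_{n+M})^2$. Therefore
$$\sum_{n\leq j<n+M}|\alpha_j^\nu|^2\leq\log(\kappa^\nu_{n+M})^2-\log(\kappa_n^\nu)^2=O(n^{-0.15}).$$
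Now take $I=[n,n+\lfloor n^{0.09}\rfloor[$. Cauchy's inequality gives $\sum_{j\in I}|\alpha_j^\nu|=O(n^{-0.03})$. By (\ref{step}), $S_I=|\varphi_n^\nu|^2(1+O(n^{-0.03}))$ on the whole circle. Lemma \ref{local} with $\ell=n^{-1/50}$ completes the proof.
\end{proof}

\begin{cor}\label{comparepsi}
Let $\Psi$ be a statistic of degree $2k$. There is a sequence $\varepsilon_n\to0$, depending only on $A$ and $\Psi$, such that under the hypotheses of Theorem \ref{compare}
$$\big|\Psi_n(\nu)-e^{kh(0)}\Psi_n(\mu)\big|\leq\varepsilon_n\,e^{kh(0)}\,V(\varphi_n^\mu)^{2k}.$$
For $\Psi(f)=|f(0)|^{2k}$ one may take $\varepsilon_n=O(n^{-0.03})$.
\end{cor}

\begin{proof}
The last statement is immediate. In general we must also compare the phases. The function $H=\log(\varphi_n^{\nu*}/\varphi_n^{\mu*})$ is holomorphic on the closed disc. Let $u(x)=\Real H(e^{ix})-h(0)/2$. By Lemma \ref{crude} and Bernstein's inequality, $u=O(\log n)$ and $|u'|\leq n^C$ everywhere, with $C=C(A)$. By the theorem, $u(x)=O(n^{-0.03})$ for $|x|\leq n^{-0.05}$.

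Up to a constant, $\Imag H(e^{ix})$ is the principal value of $\frac1{2\pi}\int u(v)\cot\frac{x-v}2\,dv$. Let $|x|\leq n^{-1/2}$. The range $|v-x|\leq n^{-C-1}$ contributes $O(1/n)$. The rest of $|v|\leq n^{-0.05}$ contributes $O(n^{-0.03}\log n)$. The contribution of $|v|>n^{-0.05}$ differs from its value at $x=0$ by $O(|x|\,n^{0.05}\log n)$. So there is a constant $c$ with $|c|^2=e^{h(0)}$ such that the polynomial $D=\varphi_n^{\nu*}-c\,\varphi_n^{\mu*}$ satisfies
$$|D(e^{ix})|\ll n^{-1/40}\,|c\,\varphi_n^\mu(e^{ix})|\qquad(|x|\leq n^{-1/2}).$$

Write $V=V(\varphi_n^\mu)$. Both $\|D\|_\infty$ and $1/(|c|V)$ are at most a fixed power of $n$. Lemma \ref{PP}, with $q$ large, therefore gives $D(e^{i\xi})\ll n^{-1/40}|c|V$ for complex $|\xi|\leq R/n$. The same bound holds for $\varphi_n^\nu-\overline c\,\varphi_n^\mu$, which has the same modulus as $D$ on the circle. Thus, with $\eta'=\eta\,\overline c/c$:
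$$\|f_\eta^\nu-c\,f_{\eta'}^\mu\|\ll n^{-1/40}|c|V,\qquad\|c\,f^\mu_{\eta'}\|\ll|c|V.$$
We divide by a fixed multiple of $|c|V$, use the uniform continuity of $\Psi$, and integrate over $\eta$.
\end{proof}

\section{Multiplicative chaos and a theorem of Chhaibi and Najnudel}

Let $\xi_1,\xi_2,\dots$ be independent standard complex Gaussian variables. For $0<\delta<\frac12$ put
$$C_\delta(x)=2\Real\sum_{j\geq1}\frac{\xi_j}{\sqrt j}\,e^{(ix-\delta)j},\qquad d\mu_\delta=c_\delta\,e^{-C_\delta(x)}\frac{dx}{2\pi},\qquad c_\delta=c_*\,\delta\sqrt{\log(1/\delta)}.$$
The covariance of $C_\delta$ at distance $\tau$ is $-2\log|1-e^{i\tau-2\delta}|$. The law of $\mu_\delta$ is invariant under rotations.

\begin{thm}[\cite{DRSV}, \cite{JS}; \cite{CN}]\label{CN}
As $\delta\to0$ the measures $\mu_\delta$ converge in law, for the weak topology, to a random measure $\mu_0$. Its Verblunsky coefficients are independent and rotation invariant, with $\PP(|\alpha_j|^2>u)=(1-u)^{j+1}$. For a suitable absolute constant $c_*>0$ one has almost surely
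$$\mu_0(S^1)^{-1}=\lim_{j\to\infty}\ j\prod_{l<j}(1-|\alpha_l|^2).$$
\end{thm}

The first sentence is the construction of the critical chaos (see also the survey \cite{Pow} for the equivalence of its several definitions). The rest is the case $\gamma=1$, $\beta=2$ of the main theorem of \cite{CN}.

\begin{cor}\label{circle}
For each statistic of degree $2k$ one has $\EE\,\Psi_n(\mu_0)=\frac{\Gamma(N+k)}{\Gamma(N)}\,I_N(\Psi)$.
\end{cor}

\begin{proof}
By (\ref{kappa}), $\kappa_n^2=\lim_j j\prod_{n\leq l<j}(1-|\alpha_l|^2)$, which is independent of $\Phi_n$. The product has the Beta law with parameters $(n+1,j-n)$, so $\kappa_n^2$ has the Gamma law with parameter $N$. By a theorem of Killip and Nenciu (\cite{KN}, with the reversal of the coefficients given in its Appendix B), $\Phi_n^*+\eta z\Phi_n$ has the law of $\det(1-zU)$ when $\eta$ is uniform and independent.
\end{proof}

We also recall from \cite{KS} that
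\begin{equation}\label{KS}
\int_{U(N)}|\det(1-U)|^{2k}dU=\prod_{j=1}^N\frac{\Gamma(j)\Gamma(j+2k)}{\Gamma(j+k)^2}=g_kN^{k^2}\big(1+O_k(1/N)\big).
\end{equation}

\begin{lem}\label{negative}
For each cell $\Delta$ and each $q>0$ one has $\limsup_{\delta\to0}\EE\,\mu_\delta(\Delta)^{-q}\ll_q n^{q^2+2q}$.
\end{lem}

\begin{proof}
We first treat the total mass, by the method of \cite{PV}. The variable $\log\mu_\delta(S^1)$ is a convex function of the $\xi_j$. By Ehrhard's inequality \cite{Ehr}, the Gaussian quantile of $\PP(\log\mu_\delta(S^1)\leq v)$ is a concave function of $v$. Now $1/\mu_0(S^1)=\kappa_0^2$ has the exponential law. So for small $\delta$ this probability is at most $\frac14$ at $v=-\log2$, and at least $\frac12$ at $v=\log2$. By concavity it is $O(e^{-cv^2})$ for $v<0$, uniformly in $\delta$. All negative moments of $\mu_\delta(S^1)$ therefore stay bounded.

Let $M=30n$. Since $|1-w^M|\leq M|1-w|$ for $|w|\leq1$, the covariance of $C_\delta(x)$ is at most that of $C_{M\delta}(Mx)+\Xi$, where $\Xi$ is an independent centered Gaussian of variance $2\log M$. Kahane's convexity inequality \cite{Kah}, applied to $u\mapsto u^{-q}$, gives as $\delta\to0$:
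$$\EE\,\mu_\delta(\Delta)^{-q}\leq(1+o(1))\;\EE\big(M^{-2}e^{-\Xi}\mu_{M\delta}(S^1)\big)^{-q}\ll_qM^{q^2+2q}.$$
This is the stated bound.
\end{proof}

Together with Lemma \ref{crude} and (\ref{psibound}) this gives uniform integrability as $\delta\to0$. Using also the rotation invariance, we conclude that
\begin{equation}\label{limits}
\begin{split}
\lim_{\delta\to0}\EE\,\Psi_n(\mu_\delta)&=N^kI_N(\Psi)\big(1+O(1/N)\big),\\
\lim_{\delta\to0}\EE\,V(\varphi_n^{\mu_\delta})^{2k}&=2\,\EE\,|\varphi_n^{\mu_0}(1)|^{2k}\ll N^{k^2+k}.
\end{split}
\end{equation}
In particular $I_N(\Psi)\ll N^{k^2}$.

\section{The random Euler product}

Let the $\omega_p$ be independent and uniform on $S^1$, and let $\sigma=\frac12+\delta$. Almost surely the product $\zeta_\omega(s)=\prod_p(1-\omega_pp^{-s})^{-1}$ converges for $\Real s>\frac12$ to a holomorphic function without zeros. We put
$$L(x)=\log|\zeta_\omega(\sigma-ix)|^2,\qquad d\nu_\delta=c_\delta\,e^{-L(x)}\frac{dx}{2\pi}\qquad(-\pi<x\leq\pi).$$
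We will go from $L$ to $C_\delta$ through the Gaussian field
$$X(x)=2\Real\int_1^\infty e^{(ix-\delta)u}\,\frac{dW(u)}{\sqrt u},$$
where $W$ is a standard complex white noise. For $B\geq1$ we write $L=L_<+L_>$ and $X=X_<+X_>$, the first terms collecting the contributions of $\log p\leq B$ and of $u\leq B$. Let $\|\cdot\|_l$ be the norm of the Sobolev space $H^l([-\pi,\pi])$.

The first step is the coupling of Saksman and Webb \cite{SW}. We need its dependence on $B$, so we give the proof.

\begin{lem}\label{coupling}
The $\omega_p$ with $\log p>B$ and the restriction of $W$ to $]B,\infty[$ can be coupled so that $E=L_>-X_>$ satisfies $\EE\exp(B^q\|E\|_l)\ll_{l,q}1$ for all $l$ and $q$, uniformly in $B$ and $\delta$.
\end{lem}

\begin{proof}
Cut $]B,\infty[$ into consecutive blocks $]u,u+\epsilon]$ with $\epsilon=\exp(-u^{1/3})$. For a given block consider $S=\sum\omega_p/\sqrt p$, summed over the primes with $\log p$ in the block, and $S'=\int dW(v)/\sqrt v$, taken over the block. By the prime number theorem their variances differ by $O(e^{-c\sqrt u})$, and both are $O(\epsilon)$. Moreover $\sum p^{-3/2}\ll e^{-u/2}$.

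Yurinskii's coupling inequality \cite{Yur} then provides a Gaussian with the covariance of $S$ which differs from $S$ by $O(e^{-u/10})$, outside an event of probability $O(e^{-u/10})$. The fourth moments are bounded, so after rescaling this Gaussian we may arrange that $\EE|S-S'|^2\ll e^{-c\sqrt u}$. We do this independently for the different blocks.

Let $D$ be the difference between $\sum\omega_pp^{-1/2-\delta+ix}$ and $\int e^{(ix-\delta)v}dW(v)/\sqrt v$ for this block. Replacing each frequency by $u$ changes each exponential by $O(u^l\epsilon)$ in $H^l$. Hence
$$(\EE\|D\|_l^2)^{1/2}\ll u^l\epsilon^{3/2}.$$
Each of the two terms of $D$ is a sub-Gaussian vector of $H^l$, of size $O(u^l\epsilon^{1/2})$. So $\EE\exp(2a\|D\|_l)\ll1$ for $a=4B^q\leq4u^q$. From $e^y\leq1+ye^y$ and Cauchy's inequality we get
$$\EE\exp(a\|D\|_l)\leq1+O(u^{q+l}\epsilon^{3/2}).$$
The product over all blocks is bounded, because $\int^\infty u^{q+l}\exp(-\frac12u^{1/3})\,du$ converges.

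There remain the prime powers in $L_>$. The squares form a sub-Gaussian vector of size $O(e^{-B/4})$, and the higher powers are $O(e^{-B/4})$ in norm. One more use of Cauchy's inequality ends the proof.
\end{proof}

The second step is a stationary case of the decompositions of \cite{JSW}.

\begin{lem}\label{linecircle}
There are centered stationary Gaussian fields $R_1$ and $R_2$, whose norms $\|R_i\|_l$ are sub-Gaussian uniformly in $\delta$ for each $l$, with the following properties. The sums of independent terms $X+R_1$ and $C_\delta+R_2$ have the same law on $J_+$, and the same law on $J_-$. As $\delta\to0$, $\Var R_2(0)-\Var R_1(0)\to-2\gamma_0$.
\end{lem}

\begin{proof}
The covariance of $X$ minus that of $C_\delta$, at distance $\tau$, is $2\Real d(2\delta-i\tau)$, where
$$d(v)=\int_1^\infty e^{-uv}\,\frac{du}u+\log(1-e^{-v}).$$
The integral equals $-\gamma_0-\log v$ plus an entire function vanishing at $0$. So $d$ is holomorphic for $|v|<2\pi$, and $d(0)=-\gamma_0$.

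Multiply $2\Real d(2\delta-i\tau)$ by a smooth even function of $\tau$, equal to $1$ for $|\tau|\leq\pi+1$ and to $0$ for $|\tau|\geq5$. The Fourier transform of the product is real, even, and rapidly decreasing, uniformly in $\delta$. We take its positive part as the spectral density of $R_2$, and its negative part as that of $R_1$.
\end{proof}

\begin{prop}\label{split}
Let $J=J_+$ or $J_-$. For each $n\geq2$ and each $\delta$ one can couple $\nu_\delta$ and $\mu_\delta$ so that $d\nu_\delta=e^{-h}d\mu_\delta$ on $J$, with $h=Y_2-Y_1+E$, and:
\begin{enumerate}
\item $Y_1$ is independent of $\nu_\delta$, and $Y_2$ is independent of $\mu_\delta$.
\item For each $q$ the expectations of $\exp(q\sup_J|Y_i|)$ and of $\exp(q\sup_J|h|)$ are at most $n^{O_q(1)}$, uniformly in $\delta$.
\item For each $l\geq1$ and each $q$, the events $|E(0)|>1/n$ and $\sup_J|h^{(l)}|>n^{l/50}$ have probability $O_{l,q}(n^{-q})$, uniformly in $\delta$.
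\item One has $\EE\,e^{kY_1(0)}\geq1$, and
$$\lim_{\delta\to0}\ \frac{\EE\,e^{kY_2(0)}}{\EE\,e^{kY_1(0)}}=a_k+O_k(1/n).$$
\end{enumerate}
\end{prop}

\begin{proof}
Take $B=n^{1/100}$ in Lemma \ref{coupling}. Take $L_<$, $X_<$, $R_1$ and the pair $(L_>,X_>)$ to be independent. Using Lemma \ref{linecircle} and new independent randomness, sample $(C_\delta,R_2)$ from its conditional law given that $C_\delta+R_2=X+R_1$ on $J$. Then $C_\delta$, $R_2$ and $L_<$ are independent, and on $J$:
$$h:=L-C_\delta=(L_<+R_2)-(X_<+R_1)+E.$$
We put $Y_2=L_<+R_2$ and $Y_1=X_<+R_1$. This gives 1.

The field $L_<$ is a sum of independent centered terms, whose $l$-th derivatives are $O_l((\log p)^lp^{-1/2})$. By Hoeffding's inequality, $Y_i(x)$ is sub-Gaussian of size $O(\sqrt{\log n})$, and $Y_i^{(l)}(x)$ is sub-Gaussian of size $O_l(B^l)$ for $l\geq1$. We apply $\sup_J|f|\leq\int_J(|f|+|f'|)$ to $f=e^{\pm qY_i}$ and to $f=(Y_i^{(l)})^{2q}$, for integers $q\geq1$. This gives
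$$\EE\exp(q\sup_J|Y_i|)\leq n^{O_q(1)},\qquad\EE\sup_J|Y_i^{(l)}|^{2q}\ll_{l,q}B^{2ql+1}.$$
Since $n^{l/50}=B^{2l}$, statements 2 and 3 follow from these bounds and Lemma \ref{coupling}.

Finally $Y_1(0)$ is a centered Gaussian, so $\EE\,e^{kY_1(0)}\geq1$. As $\delta\to0$ we have
$$\EE\,e^{kX_<(0)}\to B^{k^2},\qquad\frac{\EE\,e^{kR_2(0)}}{\EE\,e^{kR_1(0)}}\to e^{-\gamma_0k^2},$$
$$\EE\,e^{kL_<(0)}\to\prod_{\log p\leq B}\ \sum_{j\geq0}\frac{d_k(p^j)^2}{p^j}=a_k\,(e^{\gamma_0}B)^{k^2}\big(1+O_k(e^{-c\sqrt B})\big).$$
The last equality is Mertens's formula with the error term of the prime number theorem. The powers of $B$ and of $e^{\gamma_0}$ cancel, which gives 4.
\end{proof}

\section{The mean values and completion of the proof}

\begin{lem}\label{mean}
For fixed $N$ and $\sigma=\frac12+\delta$, the mean value in Theorem \ref{general} exists and is equal to $(b^2c_\delta)^k\,\EE\,\Psi_n(\nu_\delta)$.
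\end{lem}

\begin{proof}
Let $t$ be uniform on $[T,2T]$. By Bagchi's limit theorem \cite{Bag}, $x\mapsto\zeta(\sigma+it-ix)$ converges in law to $x\mapsto\zeta_\omega(\sigma-ix)$ in $C([-\pi,\pi])$. Its proof approximates $\zeta$ in the mean by Dirichlet polynomials and applies the Kronecker--Weyl theorem. As $e$ is transcendental, $N$ and the numbers $\log p$ are linearly independent over $\QQ$. So the convergence holds jointly with that of $e^{-iNt}$ to an independent uniform $\eta$.

The quantity to be averaged is continuous at functions without zeros. By Lemma \ref{crude} and (\ref{psibound}) it is $O(\max_x|\zeta(\sigma+it-ix)|^{2k})$. The Riemann Hypothesis implies that all moments of $\zeta$ on lines to the right of $\frac12$ are bounded \cite[\S\S13.2, 14.2]{Tit}. By subharmonicity so are the moments of this maximum, and we have uniform integrability. Lastly, multiplying a measure by $c_\delta$ divides $\varphi_n$ by $\sqrt{c_\delta}$.
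\end{proof}

\begin{thm}\label{final}
For each statistic $\Psi$ of degree $2k$, as $N\to\infty$:
$$\limsup_{\delta\to0}\big|\EE\,\Psi_n(\nu_\delta)-a_k\,N^kI_N(\Psi)\big|=o(N^{k^2+k}).$$
For $\Psi(f)=|f(0)|^{2k}$ the right-hand side is $O_k(N^{k^2+k-0.03})$.
\end{thm}

\begin{proof}
The estimates below hold when $\delta$ is small enough in terms of $n$, $A$ and $\Psi$. Their implied constants do not depend on $n$ or $\delta$. We realize the couplings of Proposition \ref{split} for $J_+$ and $J_-$ on one probability space, with the same $\nu_\delta$. The letters $\mu_\delta$, $h$, $Y_i$, $E$ refer to $J_+$.

Let $\Omega$ be the event that $\nu_\delta$ is tame, that both couplings are models, and that $|E(0)|\leq1/n$. We claim that
\begin{equation}\label{bad}
\PP(\Omega^c)\ll_An^{C-A/2}
\end{equation}
with an absolute constant $C$. For each of the two couplings:
\begin{itemize}
\item By Lemma \ref{negative} with $q=1$, and the exponential law of $1/\mu_0(S^1)$, all cells have $\mu_\delta$-mass between $n^{-A/2}$ and $n^{A/2}$, outside an event of probability $O(n^{4-A/2})$.
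\item By Proposition \ref{split}, one has $\sup|h|\leq\frac A2\log n$, and the conditions on the derivatives of $h$ and on $E(0)$ hold, outside an event of probability $O_A(n^{C-A/2})$.
\item The Verblunsky coefficients of $\mu_\delta$ converge in law to those of $\mu_0$. So the condition on them fails with probability $O(n\exp(-\frac12n^{0.02}))$.
\end{itemize}
Each cell lies in $J_+$ or in $J_-$, so outside these events $\nu_\delta$ is tame. This proves (\ref{bad}).

On $\Omega$ we apply Corollary \ref{comparepsi} and multiply by $e^{kY_1(0)}$. With (\ref{psibound}) this gives
$$\big|\Psi_n(\nu_\delta)\,e^{kY_1(0)}-\Psi_n(\mu_\delta)\,e^{kY_2(0)}\big|\ll(\varepsilon_n+n^{-1})\,V(\varphi_n^{\mu_\delta})^{2k}\,e^{kY_2(0)}.$$
The two products on the left have second moments at most $n^{O_k(1)}$, with an exponent which does not depend on $A$. This follows from (\ref{psibound}), Lemmas \ref{crude} and \ref{negative}, statement 2 of Proposition \ref{split}, and H\"older's inequality. By (\ref{bad}) we can now fix $A=A(k)$ so that their integrals over $\Omega^c$ are $O(1/n)$.

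We take expectations. By statement 1 of Proposition \ref{split}, each of the three products has independent factors. After division by $\EE\,e^{kY_1(0)}\geq1$ we obtain
$$\EE\,\Psi_n(\nu_\delta)=\frac{\EE\,e^{kY_2(0)}}{\EE\,e^{kY_1(0)}}\Big(\EE\,\Psi_n(\mu_\delta)+O\big((\varepsilon_n+n^{-1})\,\EE\,V(\varphi_n^{\mu_\delta})^{2k}\big)\Big)+O(1/n).$$
Statement 4 of Proposition \ref{split} and (\ref{limits}) give the result.
\end{proof}

{\bf Proof of Theorems \ref{main} and \ref{general}\ } We first apply Lemma \ref{mean} and Theorem \ref{final} to $\Psi(f)=|f(0)|^2$. Here $a_1=1$ and $I_N(\Psi)=N+1$. So the normalization of $Z_t$ means that
$$b^2c_\delta=N^{-1}\big(1+O(N^{-0.03})\big)$$
for small $\delta$. Inserting this in Lemma \ref{mean}, and using Theorem \ref{final} for a general $\Psi$, we obtain Theorem \ref{general}. The case $\Psi(f)=|f(0)|^{2k}$, together with (\ref{KS}), is Theorem \ref{main}.$\;\bullet$

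\begin{thebibliography}{99}

\bibitem{Bag} B.~Bagchi, \emph{The statistical behaviour and universality properties of the Riemann zeta-function and other allied Dirichlet series}. Thesis, Indian Statistical Institute, Calcutta, 1981.

\bibitem{Ban} W.~D.~Banks, \emph{The Alp\"oge--Claude proof of the Riemann hypothesis}, arXiv:2612.09198.

\bibitem{Bur} J.-F.~Burnol, \emph{A lower bound in an approximation problem involving the zeros of the Riemann zeta function}, Adv. in Math. {\bf 170} (2002), 56--70.

\bibitem{CN} R.~Chhaibi, J.~Najnudel, \emph{On the circle, $GMC^\gamma=\varprojlim C\beta E_n$ for $\gamma=\sqrt{2/\beta}$, $(\gamma\leq1)$}, arXiv:1904.00578.

\bibitem{Con} A.~Connes, \emph{Trace formula in noncommutative geometry and the zeros of the Riemann zeta function}, Selecta Math. (N.S.) {\bf 5} (1999), 29--106.

\bibitem{CFKRS} J.~B.~Conrey, D.~W.~Farmer, J.~P.~Keating, M.~O.~Rubinstein and N.~C.~Snaith, \emph{Integral moments of $L$-functions}, Proc. London Math. Soc. {\bf 91} (2005), 33--104.

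\bibitem{CG} J.~B.~Conrey, A.~Gamburd, \emph{Pseudomoments of the Riemann zeta-function and pseudomagic squares}, J. Number Theory {\bf 117} (2006), 263--278.

\bibitem{DRSV} B.~Duplantier, R.~Rhodes, S.~Sheffield and V.~Vargas, \emph{Renormalization of critical Gaussian multiplicative chaos and KPZ relation}, Comm. Math. Phys. {\bf 330} (2014), 283--330.

\bibitem{Ehr} A.~Ehrhard, \emph{Sym\'etrisation dans l'espace de Gauss}, Math. Scand. {\bf 53} (1983), 281--301.

\bibitem{GHK} S.~M.~Gonek, C.~P.~Hughes and J.~P.~Keating, \emph{A hybrid Euler--Hadamard product for the Riemann zeta function}, Duke Math. J. {\bf 136} (2007), 507--549.

\bibitem{Har} A.~J.~Harper, \emph{Sharp conditional bounds for moments of the Riemann zeta function}, arXiv:1305.4618.

\bibitem{HS} W.~Heap, K.~Soundararajan, \emph{Lower bounds for moments of zeta and $L$-functions revisited}, Mathematika {\bf 68} (2022), 1--14.

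\bibitem{JS} J.~Junnila, E.~Saksman, \emph{Uniqueness of critical Gaussian chaos}, Electron. J. Probab. {\bf 22} (2017).

\bibitem{JSW} J.~Junnila, E.~Saksman and C.~Webb, \emph{Decompositions of log-correlated fields with applications}, Ann. Appl. Probab. {\bf 29} (2019), 3786--3820.

\bibitem{Kah} J.-P.~Kahane, \emph{Sur le chaos multiplicatif}, Ann. Sci. Math. Qu\'ebec {\bf 9} (1985), 105--150.

\bibitem{KS} J.~P.~Keating, N.~C.~Snaith, \emph{Random matrix theory and $\zeta(1/2+it)$}, Comm. Math. Phys. {\bf 214} (2000), 57--89.

\bibitem{KN} R.~Killip, I.~Nenciu, \emph{Matrix models for circular ensembles}, Int. Math. Res. Not. 2004:{\bf 50} (2004), 2665--2701.

\bibitem{MNT} A.~M\'at\'e, P.~Nevai and V.~Totik, \emph{Szeg\H o's extremum problem on the unit circle}, Ann. of Math. {\bf 134} (1991), 433--453.

\bibitem{PV} G.~Paouris, P.~Valettas, \emph{A Gaussian small deviation inequality for convex functions}, Ann. Probab. {\bf 46} (2018), 1441--1454.

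\bibitem{Pow} E.~Powell, \emph{Critical Gaussian multiplicative chaos: a review}, arXiv:2006.13767.

\bibitem{SW} E.~Saksman, C.~Webb, \emph{The Riemann zeta function and Gaussian multiplicative chaos: statistics on the critical line}, Ann. Probab. {\bf 48} (2020), 2680--2754.

\bibitem{Saw} W.~Sawin, \emph{A refined random matrix model for function field $L$-functions}, preprint (2024).

\bibitem{Sim} B.~Simon, \emph{Orthogonal polynomials on the unit circle, Part 1}, Amer. Math. Soc. Colloquium Publications {\bf 54} (2005).

\bibitem{Tit} E.~C.~Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd edition, revised by D.~R.~Heath-Brown, Oxford (1986).

\bibitem{Yur} V.~V.~Yurinskii, \emph{On the error of the Gaussian approximation for convolutions}, Theory Probab. Appl. {\bf 22} (1977), 236--247.

\end{thebibliography}
\end{document}
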